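\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textit{#1:} }{\hfill$\square$\par\medskip}

\title{\bf\large A SHORT PROOF OF THE CRITICAL MASS PHENOMENON FOR A SEMILINEAR CHEMOTAXIS SYSTEM IN DIMENSION $N\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\footnotesize
Montaru proved that the parabolic-elliptic Patlak-Keller-Segel system with sensitivity $\rho^{2/N}$ in a ball of $\mathbb{R}^N$, $N\geq3$, has a critical mass. Up to and including this mass, every radial solution converges to a steady state. Above it, every radial solution blows up in finite time. We give a short proof of this result. It rests on a nonlinear moment of the solution, whose monotonicity follows from one integration by parts and the inequality between arithmetic and geometric means. The same identity gives convergence at the critical mass and blow-up above it, with an explicit bound on the blow-up time that depends only on the mass and the dimension. Subcritical solutions are trapped between explicit barriers. We also recover the classification of steady states and the existence of self-similar blowing-up solutions.
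\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Origin of the problem}

\subsubsection{Mathematical formulation}

The Patlak-Keller-Segel model \cite{Patlak,KS} describes cells that diffuse and climb the gradient of a chemical which they produce. We consider the following version of it, for the cell density $\rho$ and the concentration $c$, in the unit ball $\Omega$ of $\mathbb{R}^N$:
$$
\rho_t=\Delta\rho-\nabla\cdot(\rho^q\nabla c),\qquad -\Delta c=\rho ,
$$
with $\partial_\nu\rho-\rho^q\partial_\nu c=0$ and $c=0$ on $\partial\Omega$. The scaling of this system preserves the total mass when $q=2/N$. Unless otherwise stated,
$$\boxed{N\geq3\quad\mbox{and}\quad q=\frac2N\in(0,1).}$$

\subsubsection{Radial setting}

A radial density is encoded by its normalized cumulated mass $u$, defined by $u(t,0)=0$ and $\rho(t,y)=N^Nu_x(N^2t,|y|^N)$. As explained in \cite{M1}, the system becomes
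$$
(PDE_m)\qquad\left\{
\begin{array}{l}
\mathcal{L}u:=u_t-x^{2-q}u_{xx}-u\,u_x^q=0,\qquad t>0,\quad 0<x\leq1,\\[2pt]
u(t,0)=0,\qquad u(t,1)=m,\qquad u_x\geq0,
\end{array}\right.
$$
where $m\geq0$ and $N^N|\Omega|\,m$ is the total mass of the cells. The initial datum $u_0$ is taken in
$$Y_m=\{W\in C([0,1])\ \mbox{nondecreasing}:\ W'(0)\mbox{ exists},\ W(0)=0,\ W(1)=m\}.$$
For $W\in Y_m$, the number $\mathcal{N}[W]=\sup_{0<x\leq1}W(x)/x$ is finite. We write $u$ for the maximal classical solution starting from $u_0$, and $T_{max}$ for its existence time (see Section \ref{sec_local}).

\subsection{Main results}

In Section \ref{sec_stat} we construct a concave function $U$ on $[0,\infty)$ such that
\begin{equation}\label{eqU}
x^{2-q}U''+U\,(U')^q=0,\qquad U(0)=0,\qquad U'(0)=1.
\end{equation}
It increases on a bounded interval $[0,A]$ and is constant afterwards. We set
$$M=U(A),\qquad U_a(x)=U(ax)\quad(a\geq0).$$
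The four statements below are Theorems 1.1--1.4 of A. Montaru \cite{M1}, to which we add the bound (\ref{Tbound}).

\begin{thm}\label{thm_stat}
The stationary solutions of $(PDE_m)$ are the functions $U_a|_{[0,1]}$ with $U(a)=m$. Hence there is exactly one if $m<M$, and none if $m>M$. If $m=M$, there is one for each $a\geq A$, and the support of its cell density is the closed ball of radius $(A/a)^{1/N}$.
\end{thm}

\begin{thm}\label{thm_conv}
Let $0\leq m\leq M$ and $u_0\in Y_m$. Then $T_{max}=\infty$, and there is $a\geq0$ such that $u(t)\to U_a$ in $C^1([0,1])$ as $t\to\infty$.
\end{thm}

\begin{thm}\label{thm_blow}
Let $m>M$ and $u_0\in Y_m$. Then
\begin{equation}\label{Tbound}
T_{max}\leq\frac{N/2}{(m/M)^{\frac1{N-1}}-1},
\end{equation}
and $\mathcal{N}[u(t)]\to\infty$ as $t\to T_{max}$.
\end{thm}

\begin{thm}\label{thm_self}
There is $M^+>M$ such that, for each $m\in(M,M^+]$, problem $(PDE_m)$ has a one-parameter family of self-similar solutions which blow up in finite time and whose cell densities are compactly supported in $\Omega$.
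\end{thm}

\subsection{Comments and related results}

\subsubsection{Description of the ideas of the proofs}

The only earlier proof known to us is that of \cite{M1}. There, convergence comes from LaSalle's principle and an energy involving $u_x$. The dissipation of this energy is singular where $u_x=0$, so it is reached through regularized equations and regularized energies. Blow-up comes from comparison with self-similar solutions, whose profiles must first be shown to converge to $U$.

We replace both arguments by the study of a single quantity,
$$\mathcal{I}[v]=\int_0^1x^{q-1}G(v)\,dx,\qquad\mbox{where}\quad G'(U)=(U')^{1-q}.$$
It is bounded. It contains no derivative of $v$, so it can be differentiated along a classical solution without approximation. For $m\geq M$, the derivative of $\mathcal{I}[Mu/m]$ is the integral of an explicit nonnegative function (Proposition \ref{prop_id}). For $m=M$, this integral vanishes only at steady states, which leads to convergence. For $m>M$, it is bounded below by a positive constant, which forces blow-up. For $m<M$, it is enough to compare $u$ with the functions $\lambda U(a(t)x)$. Self-similar solutions are no longer needed for Theorems \ref{thm_conv} and \ref{thm_blow}.

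Several ingredients are kept from \cite{M1,M2}, and are proved again here: the comparison principle, the unknown $(U')^{1-q}$, the use of steady states as upper barriers, the passage to the heat equation in dimension $N+2$, and the intermediate value argument for Theorem \ref{thm_self}. Apart from standard facts on the linear heat equation, we quote only the local existence theorem which defines $u$ and $T_{max}$. That theorem holds for every $m$ and is also the starting point of \cite{M1}.

\subsubsection{Comparison with the case $N=2$}

For $q=1$, the functional $\mathcal{I}$ reduces to $\int_0^1u\,dx$, an affine function of the second moment of $\rho$. The classical moment argument (see for instance \cite{Nagai}) then reads
$$\frac{d}{dt}\int_0^1u\,dx=u_x(t,1)-m+\frac{m^2}2 .$$
It gives $T_{max}\leq(m/2-1)^{-1}$ for $m>2$, that is, for a cell mass above $8\pi$. This is (\ref{Tbound}) with $N=M=2$. The function $G$ is what keeps this argument sharp in the mass when $N\geq3$.

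\subsubsection{Related literature for nonlinear diffusion}

For the critical system with porous medium diffusion in $\mathbb{R}^N$, A. Blanchet, J.A. Carrillo and Ph. Lauren\c cot \cite{BCL} deduced from a sharp Hardy-Littlewood-Sobolev inequality that the ordinary second moment is monotone at the critical mass. Y. Yao \cite{Yao} combined this fact with energy dissipation to prove convergence of radial solutions. Nonlinear moments were used by T. Cie\'slak and Ph. Lauren\c cot \cite{CL} to prove blow-up above an explicit mass in a critical quasilinear system. Our identity applies a convexity inequality to the monotone map which transports the solution onto a steady state, and in this it resembles the arguments of V. Calvez and J.A. Carrillo \cite{CC}. We have not found the functional $\mathcal{I}$ itself in the literature.

The idea of dilating a steady state in time to obtain a barrier, which we use for $m<M$, comes from I. Kim and Y. Yao \cite{KY} and from J. Bedrossian and I. Kim \cite{BK}.

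\section{The stationary solutions of problem $(PDE_m)$}\label{sec_stat}

With Theorem \ref{thm_self} in view, we include a parameter $\epsilon\in[0,1]$ and consider
\begin{equation}\label{eqV}
x^{2-q}V''+V\,(V')^q=\epsilon xV',\qquad V(0)=0,\qquad V'(0)=1.
\end{equation}
The other three theorems use only $\epsilon=0$. Let $p=1/(1-q)>1$ and $F(\theta)=\min(\theta_+,2)^p$. As long as $0<V'\leq2^p$, problem (\ref{eqV}) can be written in terms of $\theta=(V')^{1-q}$ as
\begin{equation}\label{eqtheta}
\theta(x)=1+(1-q)\int_0^xs^{q-1}\Big(\epsilon\,\theta(s)-\frac{V(s)}s\Big)ds,\qquad V(x)=\int_0^xF(\theta(s))\,ds.
\end{equation}

\begin{lem}\label{lem_ode}
\begin{itemize}
\item[i)] Equation (\ref{eqtheta}) has a unique continuous solution $(\theta_\epsilon,V_\epsilon)$ on every interval $[0,R]$, hence on $[0,\infty)$. The map $\epsilon\mapsto\theta_\epsilon\in C([0,R])$ is continuous.
\item[ii)] Suppose that $\theta_\epsilon$ has a first zero $A_\epsilon$ and that $\theta_\epsilon\leq2$ on $[0,A_\epsilon]$. Then $V_\epsilon\in C^1([0,\infty))\cap C^2((0,\infty))$ solves (\ref{eqV}), with $V_\epsilon'>0$ on $[0,A_\epsilon)$ and $V_\epsilon'=0$ on $[A_\epsilon,\infty)$.
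\item[iii)] The function $\theta_0$ is strictly decreasing and has a zero.
\end{itemize}
\end{lem}

\begin{pf}
i) Let $L$ be the Lipschitz constant of $F$, and equip $C([0,R])$ with the norm $\sup_x e^{-kx^q}|\theta(x)|$. The quotient $V(s)/s$ is the mean of $F(\theta)$ over $[0,s]$, and $\int_0^xs^{q-1}e^{ks^q}ds\leq e^{kx^q}/(kq)$. So the right-hand side of the equation for $\theta$ is Lipschitz in $\theta$ with constant at most $(1+L)/(kq)$. For large $k$ it is a contraction, uniformly in $\epsilon$, and it is continuous in $\epsilon$.

ii) We have $\theta'=(1-q)x^{q-2}(\epsilon x\theta-V)$ and $V>0$ on $(0,\infty)$. Hence $\theta'<0$ wherever $\theta\leq0$, so that $\theta<0$ beyond $A_\epsilon$. Thus $V'=\theta_+^p$ everywhere. Since $p-1=pq$,
$$x^{2-q}V''=\theta_+^{p-1}(\epsilon x\theta-V)=\epsilon xV'-V(V')^q .$$

iii) The formula for $\theta'$ gives $\theta_0'<0$. If $\theta_0$ were positive everywhere, we would have
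$$\theta_0(x)\geq(1-q)\int_x^\infty s^{q-2}V_0(s)\,ds\geq x^{q-1}V_0(x).$$
Raising this to the power $p$ gives $V_0'\geq V_0^p/x$, that is, $(V_0^{1-p})'\leq-(p-1)/x$. No positive function satisfies this inequality on $[1,\infty)$.
\end{pf}

We set $U=V_0$, $A=A_0$, $M=U(A)$ and $\kappa=M/A$. By (\ref{eqU}), $U$ is concave. Therefore $0\leq U'\leq1$ and, for all $y\geq0$,
\begin{equation}\label{ineqU}
\min(\kappa y,M)\leq U(y)\leq y,\qquad \kappa\,yU'(y)\leq U(y)\,U'(y)^q .
\end{equation}
For the last inequality, use $\kappa y\leq U$ and $U'\leq(U')^q$ on $[0,A]$, and note that both sides vanish beyond $A$. Any $W\in Y_m$ satisfies $W(x)\leq\min(\mathcal{N}[W]\,x,m)$. So, for $\lambda>0$,
\begin{equation}\label{above}
W\leq\lambda U_a\ \mbox{ on }[0,1]\qquad\mbox{if }\lambda M\geq m\mbox{ and }a\mbox{ is large enough.}
\end{equation}

\begin{pf}[Proof of Theorem \ref{thm_stat}]
The differential equation in (\ref{eqU}) is invariant under dilations of $x$, so each $U_a$ is stationary, with $U_a(1)=U(a)$.

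Conversely, let $W\in Y_m\cap C^1([0,1])\cap C^2((0,1])$ be stationary, and let $a=W'(0)$. As $W$ is concave and nondecreasing, it is constant after any zero of $W'$. In particular, $W=U_0$ if $a=0$. If $a>0$, then $V(y)=W(y/a)$ solves (\ref{eqU}) and $V'\leq1$. By Lemma \ref{lem_ode} i), $V=U$ as long as $V'>0$. If $V'$ has a zero, the first one is therefore $A$, and both functions are constant from there on. Hence $W=U_a$.
\end{pf}

\section{Local in time results}\label{sec_local}

\begin{Def}
A classical solution of $(PDE_m)$ on $[0,T)$ is a function
$$u\in C([0,T)\times[0,1])\cap C^1((0,T)\times[0,1])\cap C^{1,2}((0,T)\times(0,1])$$
such that $u(t)\in Y_m$ for all $t$ and $\mathcal{L}u=0$ on $(0,T)\times(0,1]$.
\end{Def}

The following result is \cite[Theorem 2.1, i) and iii)]{M2}.

\begin{thm}\label{thm_local}
For $m\geq0$ and $u_0\in Y_m$, there is a unique maximal classical solution with $u(0)=u_0$. If its existence time $T_{max}>0$ is finite, then $\mathcal{N}[u(t)]\to\infty$ as $t\to T_{max}$.
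\end{thm}

We only need to compare $u$ with functions of bounded slope.

\begin{lem}\label{lem_comp}
Let $0\leq t_0<T<T_{max}$. Let $v$ be continuous on $[t_0,T]\times[0,1]$ and of class $C^{1,2}$ on $(t_0,T]\times(0,1)$, with $v_x$ nonnegative and bounded. If $\mathcal{L}v\geq0$, and if $v\geq u$ for $t=t_0$ and for $x\in\{0,1\}$, then $v\geq u$. The same holds with these three inequalities reversed.
\end{lem}

\begin{pf}
Take $k>\sup v_x^q$. At a positive maximum of $e^{-kt}(u-v)$ we would have $u_x=v_x$ and $u_{xx}\leq v_{xx}$. This gives $k(u-v)\leq(u-v)_t\leq v_x^q\,(u-v)$, which is absurd. For the reversed statement, consider $e^{-kt}(v-u)$.
\end{pf}

\section{Convergence to a stationary state for $m\leq M$}

\subsection{Estimates}

Let $B$ be the unit ball of $\mathbb{R}^{N+2}$, and let $S(t)$ be the semigroup generated by $N^{-2}\Delta$ in $B$ with Dirichlet conditions. Its kernel is nonnegative and lies below the Gaussian kernel of the whole space. For $0<t\leq1$, the operator $S(t):C(\overline B)\to C^1(\overline B)$ is compact and has norm at most $Ct^{-1/2}$ (see \cite[Chapter 3]{Lu}).

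\begin{lem}\label{lem_est}
Let $0<m\leq M$ and $u_0\in Y_m$.
\begin{itemize}
\item[i)] $T_{max}=\infty$, and $\mathcal{N}[u(t)]$ is bounded.
\item[ii)] There is $\eta>0$ such that $u(1,x)\geq\eta x$ on $[0,1]$.
\item[iii)] The set $\{u(t):t\geq2\}$ is relatively compact in $C^1([0,1])$.
\end{itemize}
\end{lem}

\begin{pf}
i) By (\ref{above}), $u_0\leq U_K$ for some $K$. Lemma \ref{lem_comp} gives $u(t,x)\leq U_K(x)\leq Kx$, so $T_{max}=\infty$ by Theorem \ref{thm_local}.

ii) For $y\in\overline B$ and $x=|y|^N$, set
$$w(t,y)=\frac{u(t,x)}x=\int_0^1u_x(t,\sigma x)\,d\sigma,\qquad f(t,y)=w(t,y)\,u_x(t,x)^q .$$
Both functions are continuous on $(0,\infty)\times\overline B$. Moreover $0\leq w\leq K$, $f\geq0$, and $w=m$ on $\partial B$. For $y\neq0$, the chain rule gives
\begin{equation}\label{eqw}
u_x=w+\frac{y\cdot\nabla w}N,\qquad w_t=N^{-2}\Delta w+f .
\end{equation}
It follows that, for $0<s<t$,
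\begin{equation}\label{duhamel}
w(t)=m+S(t-s)\big(w(s)-m\big)+\int_s^tS(t-\tau)f(\tau)\,d\tau .
\end{equation}
Indeed, the difference of the two sides is continuous, vanishes on the parabolic boundary, and solves the heat equation for $y\neq0$. Since $|y|^{-N}$ is harmonic for $y\neq0$, the maximum principle bounds the modulus of this difference by $\gamma|y|^{-N}$ for every $\gamma>0$.

Now (\ref{duhamel}) gives $w(1)\geq m\,(1-S(\frac12)1)$. The Gaussian bound gives $\sup S(\frac12)1<1$, and ii) follows.

iii) Let $E(T)$ be the maximum of $u_x$ on $[1,T]\times[0,1]$. For $2\leq t\leq T$ and $0<\delta\leq1$, take $s=t-\delta$ in (\ref{duhamel}). The integral term has $C^1$ norm at most $2CK\sqrt\delta\,E(T)^q$. With $\delta=1$, the first formula in (\ref{eqw}) gives $E(T)\leq C'(1+E(T)^q)$, where $C'$ does not depend on $T$. Since $q<1$, $E$ is bounded.

The integral term is therefore $O(\sqrt\delta)$ in $C^1(\overline B)$, uniformly in $t\geq2$. For fixed $\delta$, the other terms stay in a compact subset of $C^1(\overline B)$. So $\{w(t):t\geq2\}$ is totally bounded in $C^1(\overline B)$, and we conclude by (\ref{eqw}).
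\end{pf}

By a \emph{limit point} we mean a limit in $C^1([0,1])$ of a sequence $u(t_n)$ with $t_n\to\infty$. If $m=0$, then $u=0=U_0$. To prove Theorem \ref{thm_conv}, it thus remains to show that, for $0<m\leq M$, all limit points are equal to the same $U_a$.

\subsection{Proof of Theorem \ref{thm_conv} in the subcritical case}

Let $\lambda>0$ be a constant, $a(t)>0$, $y=a(t)x$ and $v(t,x)=\lambda U(y)$. By (\ref{eqU}),
$$\mathcal{L}v=\lambda\Big[\frac{\dot a}a\,yU'(y)+(1-\lambda^q)\,a^q\,U(y)U'(y)^q\Big].$$
In view of (\ref{ineqU}),
\begin{equation}\label{barrier}
(1-\lambda)\,\mathcal{L}v\geq0\qquad\mbox{whenever}\qquad|\dot a|\leq\kappa\,|1-\lambda^q|\,a^{1+q}.
\end{equation}

Assume $0<m<M$, and let $b\in(0,A)$ satisfy $U(b)=m$. Fix $c\in(0,A)$ with $c\neq b$, and take
$$\lambda=\frac m{U(c)}\neq1,\qquad a(t)=c+(a_1-c)e^{-\mu(t-1)}\quad(t\geq1).$$
Whatever $a_1>0$ is, the condition in (\ref{barrier}) holds for small $\mu>0$, because $a(t)$ stays between $a_1$ and $c$.
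\begin{itemize}
\item If $c>b$, then $\lambda<1$ and $\lambda M\geq m$. By (\ref{above}), we can choose $a_1\geq c$ such that $v\geq u$ at time $1$. Since $v(t,1)\geq\lambda U(c)=m$, Lemma \ref{lem_comp} gives $v\geq u$ for $t\geq1$.
\item If $c<b$, then $\lambda>1$. Choose $a_1=\min(c,\eta/\lambda)$, so that $v\leq\eta x\leq u$ at time $1$. Since $v(t,1)\leq m$, Lemma \ref{lem_comp} gives $v\leq u$ for $t\geq1$.
\end{itemize}
So every limit point lies below $mU_c/U(c)$ if $c>b$, and above it if $c<b$. Letting $c\to b$, we see that $U_b$ is the only limit point.\hfill$\square$

\subsection{A monotone moment}

\begin{Def}
We define $g$, $P$ and $G$ on $[0,M]$ by
$$g(U(y))=U'(y)^{1-q},\qquad P(U(y))=yU'(y)\quad(0\leq y\leq A),\qquad G(s)=\int_0^sg .$$
For $v\in Y_M$, we set
$$\mathcal{I}[v]=\int_0^1x^{q-1}G(v(x))\,dx .$$
\end{Def}

The functions $g$ and $P$ are continuous on $[0,M]$, with $P(0)=g(M)=0$. On $(0,M)$ they are positive and of class $C^1$. Differentiating their definitions and using (\ref{eqU}), we find
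\begin{equation}\label{gP}
P'(s)=1-sP^{q-1},\qquad g'(s)=-(1-q)\,sP^{q-2}g .
\end{equation}
The function $G$ is strictly increasing, and $0\leq\mathcal{I}\leq G(M)/q$.

For $\lambda\geq1$ and $z\geq0$, let
$$D_\lambda(z)=(\lambda z)^q+(1-q)z^2-(2-q)z .$$
Apply the inequality between arithmetic and geometric means to $(\lambda z)^q$ and $z^2$, with weights $\frac1{2-q}$ and $\frac{1-q}{2-q}$. Since $\frac q{2-q}=\frac1{N-1}$, it gives
\begin{equation}\label{amgm}
D_\lambda(z)\geq(2-q)\big(\lambda^{\frac1{N-1}}-1\big)z\geq0 .
\end{equation}
By the case of equality, $D_1$ vanishes only at $z=0$ and $z=1$.

\begin{propo}\label{prop_id}
Let $m\geq M$, $u_0\in Y_m$, $\lambda=m/M$ and $v=u/\lambda$. Then, for $0<t<T_{max}$,
\begin{equation}\label{identity}
\frac d{dt}\,\mathcal{I}[v(t)]=\int_{\{0<v(t)<M\}}v\,g(v)\,P(v)^q\,D_\lambda\Big(\frac{xv_x}{P(v)}\Big)\,\frac{dx}x .
\end{equation}
\end{propo}

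\begin{pf}
Fix $t$. The set $\{0<v(t)<M\}$ is an interval $(\alpha,\beta)$. Outside it we have $v_t=0$, because $0\leq v\leq M$ at all times. Since $v_t$ is continuous up to $x=0$,
$$\frac d{dt}\,\mathcal{I}[v(t)]=\int_\alpha^\beta x^{q-1}g(v)\,v_t\,dx .$$
On $(\alpha,\beta)$, write $g=g(v)$ and $P=P(v)$, and set
$$\xi=xv_x,\qquad z=\xi/P,\qquad J=g\cdot(\xi-P).$$
The equation $v_t=x^{2-q}v_{xx}+\lambda^qv\,v_x^q$ reads
$$x^qv_t=x\xi_x-\xi+vP^q(\lambda z)^q .$$
On the other hand, by (\ref{gP}),
\begin{align*}
xJ_x&=g\cdot\big(x\xi_x-P'(v)\,\xi\big)+g'(v)\,\xi\,(\xi-P)\\
&=g\cdot\Big[x\xi_x-\xi+vP^q\big((2-q)z-(1-q)z^2\big)\Big].
\end{align*}
Comparing the two formulas, we obtain
$$x^{q-1}g\,v_t=J_x+\frac{v\,g\,P^q}x\,D_\lambda(z).$$
We have $J\to0$ as $x\to\beta$, because $g(M)=0$ and $\xi$ is bounded. We also have $J\to0$ as $x\to\alpha$. Indeed $P(0)=0$, and $\xi(\alpha)=0$ because $\alpha$ is either $0$ or an interior minimum point of $v(t)$. It remains to integrate over compact intervals increasing to $(\alpha,\beta)$. The last term passes to the limit by monotone convergence.
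\end{pf}

\subsection{Proof of Theorem \ref{thm_conv} in the critical case}

Assume $m=M$, so that $\lambda=1$ and $v=u$ in (\ref{identity}). Then $\mathcal{I}[u(t)]$ is nondecreasing and bounded. In particular, $\mathcal{I}$ takes the same value at all limit points.

\medskip\noindent\underline{First step:} some limit point is a steady state.

Choose $t_n\to\infty$ along which $\frac d{dt}\mathcal{I}[u(t)]\to0$. By Lemma \ref{lem_est}, we may assume that $u(t_n)\to W$ in $C^1([0,1])$. On the interval $(\alpha,\beta)=\{0<W<M\}$, let $z=xW'/P(W)$. Fatou's lemma in (\ref{identity}) shows that $D_1(z)=0$. Being continuous, $z$ is identically $0$ or identically $1$. The first case is excluded, since $W(\alpha)=0$ and $W(\beta)=M$.

Write $W=U(\phi)$ with $0\leq\phi\leq A$. Then $z=x\phi'/\phi$, so $\phi(x)=ax$ on $(\alpha,\beta)$ for some $a>0$. As $\phi(\alpha)=0$ and $\phi(\beta)=A$, we get $\alpha=0$ and $\beta=A/a$. Hence $W=U_a$, with $a\geq A$.

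\medskip\noindent\underline{Second step:} there is no other limit point.

Let $b>a$. The function $(U_b-U_a)/x$, extended by $b-a$ at the origin, is continuous and positive on $[0,A/b]$. Since $(u(t_n)-U_a)/x\to0$ uniformly, we have $u(t_n)\leq U_b$ on this interval for large $n$. The same holds on $[A/b,1]$, where $U_b=M$. By Lemma \ref{lem_comp}, $u(t)\leq U_b$ for all large $t$.

Letting $b\to a$, we see that every limit point $\widetilde W$ satisfies $\widetilde W\leq U_a$. But $\mathcal{I}[\widetilde W]=\mathcal{I}[U_a]$ and $G$ is strictly increasing, so $\widetilde W=U_a$.\hfill$\square$

\section{Blow-up and self-similar solutions for $m>M$}

\subsection{Finite time blow-up: proof of Theorem \ref{thm_blow}}

By (\ref{gP}), $(gP)'=g-(2-q)\,s\,g\,P^{q-1}$. Since $gP$ vanishes at $0$ and at $M$,
$$(2-q)\int_0^Ms\,g(s)\,P(s)^{q-1}ds=G(M).$$
Let $\lambda=m/M>1$ and $v=u/\lambda$. Inserting (\ref{amgm}) in (\ref{identity}) and substituting $s=v(t,x)$, we get
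\begin{align*}
\frac d{dt}\,\mathcal{I}[v(t)]&\geq(2-q)\big(\lambda^{\frac1{N-1}}-1\big)\int_{\{0<v(t)<M\}}v\,g(v)\,P(v)^{q-1}v_x\,dx\\
&=\big(\lambda^{\frac1{N-1}}-1\big)\,G(M)
\end{align*}
for $0<t<T_{max}$. Since $0\leq\mathcal{I}\leq\frac N2\,G(M)$, this proves (\ref{Tbound}). Theorem \ref{thm_local} then gives $\mathcal{N}[u(t)]\to\infty$.\hfill$\square$

\subsection{Self-similar solutions: proof of Theorem \ref{thm_self}}

We have $\theta_0\leq1$ and $\theta_0(A+1)<0$. By Lemma \ref{lem_ode} i), there is $\epsilon_0\in(0,1]$ such that $\theta_\epsilon\leq2$ on $[0,A+1]$ and $\theta_\epsilon(A+1)<0$ for all $\epsilon\in[0,\epsilon_0]$. By Lemma \ref{lem_ode} ii), $V_\epsilon$ then solves (\ref{eqV}) and is constant beyond some $A_\epsilon<A+1$. This constant $M_\epsilon=V_\epsilon(A+1)$ is continuous in $\epsilon$, and $M_0=M$.

For $0<\epsilon\leq\epsilon_0$, set
$$u(t,x)=V_\epsilon(a(t)x),\qquad a(t)=\big(q\epsilon\,(T-t)\big)^{-1/q},$$
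where $T>0$ is any number small enough to ensure $a(0)\geq A+1$. Since $\dot a=\epsilon a^{1+q}$, equation (\ref{eqV}) shows that $u$ is a classical solution of $(PDE_{M_\epsilon})$ on $[0,T)$. Its cell density is supported in the closed ball of radius $(A_\epsilon/a(t))^{1/N}<1$. Moreover, $\mathcal{N}[u(t)]\geq u_x(t,0)=a(t)\to\infty$ as $t\to T$.

Lemma \ref{lem_est} i) therefore forces $M_\epsilon>M$. Let $M^+=M_{\epsilon_0}$. By the intermediate value theorem, every $m\in(M,M^+]$ equals $M_\epsilon$ for some $\epsilon\in(0,\epsilon_0]$. The solutions above, indexed by $T$, form the required family.\hfill$\square$

\end{document}
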